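\documentclass[floatfix,amsmath,amssymb,aps,prl,twocolumn]{revtex4-1}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}

\begin{document}

\title{Exact lineshape and drive-independent measurement of quantum acoustic Fano interference}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A superconducting qubit can sense Fano interference among surface acoustic wave (SAW) phonons through its ac Stark shift, but these spectra have so far been interpreted with a classical two-oscillator model. Here we solve for the weak-drive response of a transmon coupled to an arbitrary linear environment, to all orders in the coupling and the anharmonicity. We obtain the Fano parameter $q$ in closed form and a sharp bound on its acoustic counterpart. A single shared phonon channel saturates the bound and, with no adjustable parameter, gives the measured magnitude $|q|=0.25$, where the earlier model gives $0.36$. The same spectrum can, however, be produced with no phonon continuum at all. We remove this ambiguity by showing that the ratio of drive-induced dephasing to Stark shift is independent of the drive path, vanishes at a true acoustic Fano zero, and determines the complex admittance seen by the qubit.
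\end{abstract}

\maketitle

An asymmetric resonance is the usual evidence that a discrete mode interferes with a continuum~\cite{fano,review}. The asymmetry belongs to the measurement as a whole, however, and any coherent signal that bypasses the resonator will also produce one~\cite{rieger}. In quantum acoustics, Fano interference was reported by Kitzman \emph{et al.}~\cite{kitzman}, who used the ac Stark shift of a transmon to record the spectrum of a surface acoustic wave (SAW) resonator. They found a power-independent Fano parameter $q\simeq-0.25$. Their estimate, $q=-0.36$, came from a model of two classical oscillators~\cite{iizawa} that leaves out the qubit. More recently, Rath \emph{et al.}~\cite{rath} distinguished acoustic from electromagnetic contributions in classical SAW resonators by comparing three devices with different mirrors. Here we derive the lineshape that the qubit measures, determine how much asymmetry can be acoustic, and show how to isolate the acoustic response within a single device, frequency by frequency, without knowing how the drive reaches it.

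The Stark shift is a standard phonon counter in circuit quantum acoustodynamics~\cite{manenti,arrangoiz,sletten}. Its theory, including the accompanying dephasing, is well developed for one damped mode~\cite{gambetta,malekakhlagh} and underlies precise calibration protocols~\cite{sank}. Beyond one mode, the impedance of the environment has been related to drive-induced transitions~\cite{connolly}, and the Fano spectral density of a mode that shares a continuum with an emitter is known~\cite{yamaguchi,kobayashi}. We build on this work and on two established tools, the displacement of a coherent drive~\cite{mollow,lledo} and the summation of two-particle scattering from a local nonlinearity~\cite{shi,trivedi}. Our results are analytical, and all experimental values are taken from published measurements.

We consider a transmon~\cite{koch} of bare frequency $\omega_q$ and anharmonicity $\alpha$, coupled to any number of linear modes at zero temperature. In the rotating-wave approximation ($\hbar=1$),
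\begin{align}
\hat H={}&\omega_q\hat b^\dagger\hat b-\frac{\alpha}{2}\hat b^{\dagger2}\hat b^2+\hat H_d\nonumber\\
&+\sum_k\left[\omega_k\hat a_k^\dagger\hat a_k+g_k(\hat a_k^\dagger\hat b+\hat b^\dagger\hat a_k)\right].\label{H}
\end{align}
The modes $k$ include confined phonons, the continuum, and all loss channels. They act on the transmon through the self-energy $\Sigma(\omega)=\sum_kg_k^2/(\omega-\omega_k+i0)$, which is proportional to the admittance of the environment. Its dissipative part is the spectral density $J=-2\,\im\Sigma\ge0$. The drive $\hat H_d=(f_q\hat b^\dagger+\sum_kf_k\hat a_k^\dagger)e^{-i\omega_dt}+\mathrm{h.c.}$ may follow any path. At all powers it affects the transmon only through the linear-response amplitude
\begin{equation}
\beta=D(\omega_d)G(\omega_d),\qquad G(\omega)=\frac{1}{\omega-\omega_q-\Sigma(\omega)},\label{beta}
\end{equation}
where $D=f_q+\sum_kg_kf_k/(\omega_d-\omega_k+i0)$ is the force on a transmon held at rest. An incident coherent wave simply adds to $D$. The factor $G$ is a property of the device, while $D$ depends on the wiring and is generally unknown.

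In two-tone spectroscopy a weak probe at $\omega_p$ measures the susceptibility of the driven transmon. We find (see Appendix A)
\begin{equation}
\mathcal G(\omega_p)=G(\omega_p)+2|\beta|^2\,T(\omega_p+\omega_d)\,G(\omega_p)^2\label{twotone}
\end{equation}
up to terms of order $|\beta|^4$, with
\begin{equation}
T(E)=\frac{-\alpha}{1+\alpha\Pi(E)},\quad
\Pi(E)=\iint\frac{d\rho(\omega)\,d\rho(\omega')}{E-\omega-\omega'+i0}.\label{T}
\end{equation}
Here $\rho$ is the normalized spectral measure of $G$. Equation~(\ref{twotone}) involves no dispersive or Markov approximation. When the qubit line is broad, as in Ref.~\cite{kitzman}, $T$ is nearly constant across the acoustic resonance and the Stark spectrum follows $|\beta|^2$. In the dispersive limit the mean shift is exactly proportional to $|\beta|^2$ at every power (see Appendix B), which accounts for the observed power independence of $q$.

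To extract the Fano parameter we focus on one confined mode and, as in Ref.~\cite{kitzman}, treat the background as constant across its linewidth. Then
\begin{equation}
\Sigma=-\frac{i\gamma}{2}+\frac{|R|e^{2i\theta}}{\omega-z_0},\qquad D=D_0\frac{\omega-z_D}{\omega-z_0},\label{pole}
\end{equation}
where $\gamma$ is the decay rate into the continuum, $z_0$ is the complex frequency of the bare mode, and $R=|R|e^{2i\theta}$ generalizes the squared coupling $g_m^2$. The real part of the background is absorbed in $\omega_q$, and the detuning $\Delta=\omega_d-\omega_q$ is likewise constant across the resonance. (Our $\Delta$ is opposite in sign to that of Ref.~\cite{kitzman}.) The qubit moves the mode to
\begin{equation}
z_m=z_0+\frac{R}{\Delta+i\gamma/2}\equiv\omega_m-\frac{i\Gamma}{2},\label{zm}
\end{equation}
which gives the observed center $\omega_m$ and linewidth $\Gamma$. With $\epsilon=2(\omega_d-\omega_m)/\Gamma$, the fitting function of Ref.~\cite{kitzman} can be written
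\begin{equation}
\overline n=\overline n_{\max}\frac{(1-q\epsilon)^2}{1+\epsilon^2}+\overline n_{\rm off}.\label{fit}
\end{equation}
We show in Appendix C that $|\beta|^2$ has precisely this form, with
\begin{equation}
q=\tan\left\{\tfrac12\arg\left[(z_m-z_D)(z_m-z_D^*)\right]\right\}.\label{q}
\end{equation}
The spectral density $J$ is also a Fano profile, but its parameter is $q_a=\tan\theta$. Only $q_a$ is independent of the qubit detuning and of the drive.

Passivity restricts $q_a$. The positivity of $J$ is known to constrain the bare decay rates~\cite{yamaguchi,kobayashi}. Applied to the dressed pole, it becomes a condition on the measured linewidth,
\begin{equation}
\sin^2(\theta-\varphi)\le\frac1C,\quad C=\frac{4|R|}{\gamma\Gamma},\quad\tan\varphi=\frac{\gamma}{2\Delta}.\label{bound}
\end{equation}
The bound is sharp: every set of parameters with $\gamma>0$ that satisfies it is realized by a passive device. For the device of Ref.~\cite{kitzman} we use $\Delta/(2\pi)=138.6$~MHz and $\Gamma/(2\pi)=0.63$~MHz, and identify $|R|$ with $g_m^2$, where $g_m/(2\pi)=10.15$~MHz. The fitted transducer-induced qubit decay rate in that work never exceeds $2\pi\times41$~MHz. For any continuum up to this strength, Eq.~(\ref{bound}) requires
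\begin{equation}
-0.11\le q_a\le0.43.\label{range}
\end{equation}
The lower limit moves only to $-0.14$ for the smallest coupling within the reported error bars. Neither $-0.25$ nor $-0.36$ can therefore be the asymmetry of the acoustic spectral density, and the qubit and drive path must be part of any explanation.

Two limiting models show how the measured value can arise. In the \emph{shared-channel} model the qubit and the mode lose energy only into one common continuum, through which the drive also enters. This completes the two-oscillator picture by coupling the qubit to both oscillators and driving the lossy one. The bound is then saturated and $q=\tan(\theta-\varphi)$, so that
\begin{equation}
|q|=\frac{1}{\sqrt{C-1}}.\label{shared}
\end{equation}
The decay-rate fit of Ref.~\cite{kitzman}, evaluated at $\omega_m$, gives $\gamma/(2\pi)=37.2$~MHz. Hence $C=17.6$ and $|q|=0.25$, with no adjustable parameter. The coupling obtained from the avoided crossing, $9.76\pm0.60$~MHz, gives $0.26\pm0.02$. Taking the sign of $q$ from experiment, we find $q_a=-0.11$.

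In the \emph{continuum-free} model the mode is a simple Lorentzian ($\gamma=\theta=0$). The drive acts on the qubit with amplitude $f_q$ and on the mode with amplitude $\lambda f_q$. For real $\lambda$, Eq.~(\ref{q}) reduces to
\begin{equation}
q-\frac1q=\frac{2g_m}{\Gamma}\left(\frac{g_m}{\Delta}+\lambda\right),\qquad|q|<1.\label{free}
\end{equation}
Driving the qubit alone already gives $q=-0.37$, and $\lambda=0.043$ gives $q=-0.25$. For complex $\lambda$ the zero $z_D$ can be placed anywhere, and every curve of the form of Eq.~(\ref{fit}) with $\overline n_{\rm off}\ge0$ is obtained. A single Stark spectrum therefore cannot establish phononic interference, however well it is fit.

The models differ when the qubit is retuned (see Table~\ref{table}). With a shared channel the linewidth is $\Gamma=(4|R|/\gamma)\sin^2(\theta-\varphi)$, which vanishes at the Friedrich--Wintgen point $\varphi=\theta$~\cite{fw}. At $\Delta/(2\pi)=237$~MHz this predicts $\Gamma/(2\pi)=0.38$~MHz. A later study of the same device at this detuning found a linewidth of $0.43\pm0.03$~MHz and an energy decay rate of $0.48\pm0.03$~MHz~\cite{undershute}. We regard this agreement as suggestive rather than conclusive. A continuum of the same strength with $\theta=0$ would give $0.50$~MHz, and the later study reported a somewhat smaller coupling as well as mechanical dephasing, which Eq.~(\ref{H}) omits. Moreover, a continuum with $\gamma\simeq3.7g_m$ would blur the observed avoided crossing if it remained flat over the width of that crossing. A direct measurement of $J$ is needed. Lifetime spectroscopy does not provide one, because the Fano feature lies within $g_m$ of the mode, where the qubit and phonon hybridize.

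\begin{table}[t]
\centering
\begin{tabular}{||c c c c||}
\hline
Quantity & Shared & No & Measured\\
 & channel & continuum & \\
\hline\hline
$|q|$ & 0.25 & 0.25 (fit) & 0.25~\cite{kitzman}\\
\hline
$q_a$ & $-0.11$ & 0 & --\\
\hline
$\Gamma/(2\pi)$ (MHz) & 0.38 & 0.63 & $0.43(3)$~\cite{undershute}\\
\hline
$|\Gamma_\phi/\delta\omega_q|$ & 0 & 0.29 & --\\
\hline
\end{tabular}
\caption{Two models that give the same Fano parameter at $\Delta/(2\pi)=138.6$~MHz. The last two rows refer to $\Delta/(2\pi)=237$~MHz. The last row is Eq.~(\ref{ratio}) at the frequency of the Fano zero of the shared-channel model.}
\label{table}
\end{table}

Such a measurement is provided by the dephasing that accompanies the Stark shift. Suppose that the qubit is biased where its line is sharp, with dressed frequency $\tilde\omega_q$ and spectral weight $Z$. The drive shifts this line by $\delta\omega_q$ and adds $\Gamma_\phi$ to its decoherence rate. To first order in power, Eq.~(\ref{twotone}) gives exactly
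\begin{equation}
\frac{1}{\delta\omega_q-i\Gamma_\phi}=\frac{K|W|^2-W^*}{|D|^2},\label{s}
\end{equation}
where $W=\Delta-\Sigma(\omega_d)$ and
\begin{equation}
K=\frac{1}{2Z}\left(\frac{Z^2}{\omega_d-\tilde\omega_q}-\frac1\alpha-\Pi_c\right).\label{K}
\end{equation}
The term $\Pi_c$ describes processes in which the qubit excitation and a drive quantum both enter the environment. If these are off resonance by at least $d$, then $\Pi_c$ is real and $|\Pi_c|\le(1-Z)^2/d$. In that case $K$ is real, and Eq.~(\ref{s}) yields
\begin{align}
\frac{\Gamma_\phi}{\delta\omega_q^2+\Gamma_\phi^2}&=\frac{J(\omega_d)}{2|D|^2},\label{optical}\\
\frac{\Gamma_\phi}{\delta\omega_q}&=\frac{J(\omega_d)/2}{K|W|^2-\re W}.\label{ratio}
\end{align}
Resonant two-phonon processes add a non-negative term to Eq.~(\ref{optical}) that is of second order in the spectral weight of the environment.

Equation~(\ref{ratio}) is our central result. It holds for any number of modes, any shape of the continuum, and any ratio of dispersive shift to linewidth, and for one Lorentzian mode in the dispersive limit it reduces to the result of Ref.~\cite{gambetta}. The drive has cancelled, and with it all electrical crosstalk. Physically, the dephasing arises from the beating of the drive against vacuum fluctuations at $\omega_d$, whose strength is set by $J$ alone. A zero of $D$ suppresses the shift and the dephasing together and leaves their ratio unchanged. A zero of $J$ removes the dephasing relative to the shift, and so reveals Fano interference in the zero-point motion of the environment. For the two models in Table~\ref{table} the ratio is $0$ and $0.29$. A suitable bias exists in the device of Ref.~\cite{kitzman}: near a null of the transducer its qubit has $T_2=750$~ns~\cite{undershute}, comparable to the phonon ring-up time $2/\Gamma$.

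The same ratio determines the entire self-energy. Expanding $W$ in Eq.~(\ref{ratio}) gives
\begin{equation}
\frac{\delta\omega_q}{2\Gamma_\phi}=\frac{\Delta(K\Delta-1)+(1-2K\Delta)\re\Sigma+K|\Sigma|^2}{J},\label{linear}
\end{equation}
which is linear in $1/J$, $\re\Sigma/J$, and $|\Sigma|^2/J$. Measurements at three flux biases thus fix $\Sigma(\omega_d)$ without a lineshape model or a power calibration. In the dispersive limit one bias is enough, at any power, if the second excited state of the transmon is also used (see Appendix D).

In conclusion, we have obtained the Fano lineshape recorded by a transmon in an acoustic environment, together with a sharp bound on the asymmetry of the environment itself. The bound shows that the reported value $q\simeq-0.25$ cannot be the Fano parameter of the acoustic spectral density. Its magnitude follows without fitting from a single shared phonon channel, but it can also be reproduced by the drive alone. Published data do not settle which mechanism operates. The ratio of dephasing to Stark shift does so within one device, and it supplies the acoustic admittance needed to predict the performance of phononic memories and gates.

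\section{Appendix A: Two-Tone Response}

Let $\hat H_L$ be the quadratic, undriven part of Eq.~(\ref{H}). The system starts in the vacuum and the tones are switched on adiabatically. We displace every operator by the solution of the classical linear equations of motion. For one tone these are $(\omega_d-\omega_k+i0)u_k=g_k\beta+f_k$ and $(\omega_d-\omega_q)\beta=\sum_kg_ku_k+f_q$, whose solution is Eq.~(\ref{beta}). The displacement removes $\hat H_d$ and leaves, up to a constant,
\begin{equation}
\hat H'=\hat H_L-\frac\alpha2\left[\hat b^\dagger+\beta^*(t)\right]^2\left[\hat b+\beta(t)\right]^2.
\end{equation}
We expand the state in powers of $\beta$. The terms of first order annihilate the vacuum. At second order the state acquires a two-particle component satisfying
\begin{equation}
(i\partial_t-\hat H_L)|\psi_2\rangle=-\frac\alpha2P(t)\,\hat b^{\dagger2}|0\rangle,
\end{equation}
where $P=\beta^2+\langle0|\hat b^2|\psi_2\rangle$. Expanding $\hat b$ in the eigenmodes of $\hat H_L$ gives $\langle0|\hat b^2(E-\hat H_L+i0)^{-1}\hat b^{\dagger2}|0\rangle=2\Pi(E)$. Each Fourier component of $P$ therefore obeys $P_E=(\beta^2)_E-\alpha\Pi(E)P_E$, or
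\begin{equation}
-\alpha P_E=T(E)\,(\beta^2)_E.
\end{equation}
At third order the one-particle component has the sources $-\alpha\beta^*\beta^2\hat b^\dagger|0\rangle$ and $-\alpha\beta^*\hat b^\dagger\hat b^2|\psi_2\rangle$, so that
\begin{equation}
(i\partial_t-\hat H_L)|\psi_1\rangle=-\alpha\beta^*(t)P(t)\,\hat b^\dagger|0\rangle.
\end{equation}
The laboratory-frame amplitude is $\beta+\langle0|\hat b|\psi_1\rangle$, since all other contributions are at least of fifth order. Now take $\beta(t)=\beta e^{-i\omega_dt}+\beta_pe^{-i\omega_pt}$. The component of $\beta^2(t)$ at $E=\omega_p+\omega_d$ is $2\beta\beta_p$. To first order in $\beta_p$ the amplitude at $\omega_p$ is then $\beta_p[1+2|\beta|^2T(\omega_p+\omega_d)G(\omega_p)]$. With $\beta_p=D(\omega_p)G(\omega_p)$, division by $D(\omega_p)$ gives Eq.~(\ref{twotone}).

For a sharp qubit line, $\rho$ consists of a point mass $Z$ at $\tilde\omega_q$ and a remainder $\rho_c$ of total weight $1-Z$. We assume that $T$ is regular at $\tilde\omega_q+\omega_d$. Comparing the double pole of Eq.~(\ref{twotone}) with the expansion of $Z/(\omega_p-\tilde\omega_q-s)$ identifies
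\begin{equation}
s\equiv\delta\omega_q-i\Gamma_\phi=2Z|\beta|^2T(\tilde\omega_q+\omega_d).\label{sT}
\end{equation}
We split the double integral in Eq.~(\ref{T}) according to whether two, one, or none of the particles occupy the point mass. Using $\int d\rho_c(\omega)/(\omega_d-\omega+i0)=G(\omega_d)-Z/(\omega_d-\tilde\omega_q)$, we obtain
\begin{equation}
\Pi(\tilde\omega_q+\omega_d)=2ZG(\omega_d)-\frac{Z^2}{\omega_d-\tilde\omega_q}+\Pi_c,\label{split}
\end{equation}
where $\Pi_c$ is the same integral with $\rho_c$ in place of $\rho$. Hence $1/T=-1/\alpha-\Pi=2Z[K-G(\omega_d)]$. Substitution in Eq.~(\ref{sT}), with $G(\omega_d)=1/W$, gives Eq.~(\ref{s}).

If $|\tilde\omega_q+\omega_d-\omega-\omega'|\ge d$ for all $\omega,\omega'$ in the support of $\rho_c$, the integrand of $\Pi_c$ is real and bounded by $1/d$, which proves the stated bound. Equations~(\ref{optical}) and (\ref{ratio}) then follow from $\im W=J/2$. In general $\im\Pi_c\le0$, and Eq.~(\ref{optical}) acquires the term $-\im\Pi_c/(2Z|\beta|^2)\ge0$.

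For a qubit line of width $\Gamma_1$, the function $G$ in Eq.~(\ref{split}) is instead evaluated near $\omega_d+i\Gamma_1/2$, which smooths the acoustic resonance. We estimate that $T$ then varies over one phonon linewidth by a fraction $8|\chi_m|\Gamma/\Gamma_1^2$, where $2\chi_m$ is the shift per phonon. For Ref.~\cite{kitzman}, $|2\chi_m|/(2\pi)=0.97$~MHz and $\Gamma_1/(2\pi)\simeq8$~MHz, so this fraction is $0.04$ and the resulting change in $q$ is about $0.01$.

\section{Appendix B: Dispersive Limit at Arbitrary Power}

Suppose that the environment acts in a band near $\omega_d$ that is narrow compared with the detunings from the transmon transitions, and that those transitions can be eliminated to second order~\cite{koch}. With the transmon in level $j$, and after displacing the undressed environment, the Hamiltonian is $\hat H^{(j)}=\sum_k\omega_k\hat a_k^\dagger\hat a_k+c_j\hat B^\dagger\hat B$. Here $\hat B=De^{-i\omega_dt}+\sum_kg_k\hat a_k$ and
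\begin{equation}
c_j=\frac{j+1}{\Delta+j\alpha}-\frac{j}{\Delta+(j-1)\alpha}.
\end{equation}
This model can be solved at any power. Each $\hat H^{(j)}$ preserves coherent states, so the conditional state $|\Psi_j\rangle$ is an eigenstate of $\hat B$ with some eigenvalue $B_j(t)$. Its stationary amplitude obeys $B_j=D+c_j\Sigma B_j$, that is, $B_j=D/(1-c_j\Sigma)$. The coherence between levels $0$ and $j$ is multiplied by $L_j=\langle\Psi_0|\Psi_j\rangle$, which satisfies
\begin{equation}
i\dot L_j=(c_j-c_0)B_0^*(t)B_j(t)L_j.\label{L}
\end{equation}
Markovian relaxation and dephasing of the transmon contribute only a further drive-independent exponential.

If the qubit is excited from its ground state in a stationary field, then $B_1(0)=B_0=\Delta\beta$. The first moment of the qubit line is therefore
\begin{equation}
i\dot L_1(0)=-\frac{2\alpha\Delta}{\Delta+\alpha}|\beta|^2,
\end{equation}
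and its dependence on $\omega_d$ is the same at all powers. At long times Eq.~(\ref{L}) gives the complex shifts
\begin{equation}
s_j=\frac{(c_j-c_0)|D|^2}{(1-c_0\Sigma)^*(1-c_j\Sigma)}.\label{sj}
\end{equation}
For $j=1$ this coincides with Eq.~(\ref{s}) at $K=(1/\Delta-1/\alpha)/2$. It provides an independent check of Appendix A and extends Eqs.~(\ref{optical}) and (\ref{ratio}) to every power at which the dispersive model is valid.

\section{Appendix C: Fano Parameters and Passivity Bound}

For $A=|A|e^{2i\vartheta}$, a pole $z$ with imaginary part $-\kappa/2$, and $\epsilon=2(\omega-\re z)/\kappa$, direct evaluation gives
\begin{equation}
-2\,\im\frac{A}{\omega-z}=\frac{4|A|}{\kappa}\left[\frac{(\cos\vartheta-\epsilon\sin\vartheta)^2}{1+\epsilon^2}-\sin^2\vartheta\right].\label{identity}
\end{equation}
Up to a constant, this is Eq.~(\ref{fit}) with Fano parameter $\tan\vartheta$. We apply it three times.

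First, $A=R$ and $z=z_0$ show that $J$ has parameter $q_a=\tan\theta$.

Second, let $G_0=1/(\Delta+i\gamma/2)=|G_0|e^{-i\varphi}$. Equation~(\ref{pole}) gives
\begin{equation}
G=G_0\frac{\omega-z_0}{\omega-z_m}=G_0+\frac{RG_0^2}{\omega-z_m},\label{G}
\end{equation}
so that $|\beta|^2\propto|\omega-z_D|^2/|\omega-z_m|^2$. In partial fractions this ratio is $1-2\,\im[A/(\omega-z_m)]$ with $A=(z_m-z_D)(z_m-z_D^*)/\Gamma$, which proves Eq.~(\ref{q}). In the continuum-free model $z_D=z_0-\lambda g_m$ and $z_m=z_0+g_m^2/\Delta$. For real $\lambda$, denote the right side of Eq.~(\ref{free}) by $Q$. Then $A\propto Q(Q-2i)$, so $|q|<1$ and $2q/(1-q^2)=-2/Q$, which is Eq.~(\ref{free}). For complex $\lambda$, the numerator $|D_0|^2|\omega-z_D|^2$ ranges over all non-negative real quadratics, with the constant obtained by driving the mode alone. This covers every non-negative curve of the form of Eq.~(\ref{fit}).

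Third, $-2\,\im G=J|G|^2\ge0$. We apply Eq.~(\ref{identity}) to Eq.~(\ref{G}), for which $\vartheta=\theta-\varphi$ and $-2\,\im G_0=\gamma|G_0|^2$. The minimum lies at $\epsilon=\cot(\theta-\varphi)$ and equals
\begin{equation}
|G_0|^2\left[\gamma-\frac{4|R|}{\Gamma}\sin^2(\theta-\varphi)\right].\label{min}
\end{equation}
Its non-negativity is Eq.~(\ref{bound}).

To show sharpness, let the qubit and mode have a real coupling $g_0$ and decay at rates $\gamma$ and $\Gamma_b$ into one channel~\cite{yamaguchi}. Their effective coupling is $\sqrt R=g_0-i\sqrt{\gamma\Gamma_b}/2$, and any $R$ can be obtained in this way. A wave incident through the channel gives $D\propto\sqrt\gamma+\sqrt{\Gamma_b}\sqrt R/(\omega-z_0)$. With $x=\omega-\re z_0$,
\begin{equation}
|D|^2\propto J=\frac{\left(\sqrt\gamma\,x+g_0\sqrt{\Gamma_b}\right)^2}{x^2+\Gamma_b^2/4}.
\end{equation}
Because $J$ has a real zero, Eq.~(\ref{min}) vanishes and the bound is saturated. Because $|\beta|^2\propto J|G|^2$, the observed parameter is $q=\tan(\theta-\varphi)$, and Eq.~(\ref{shared}) follows. Adding internal loss to the mode increases $\Gamma$ at fixed $R$ and $\gamma$, which realizes all remaining parameters allowed by Eq.~(\ref{bound}).

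For the values in the main text, $\gamma/(2\pi)\le41$~MHz implies $0\le\varphi\le0.147$ and $1/C\le0.063$. Taking $|\theta|\le\pi/2$, Eq.~(\ref{bound}) gives $|\theta-\varphi|\le0.254$, and hence $q_a\le0.43$. For $\theta<0$ we use $\sin^2(|\theta|+\varphi)\ge\sin2|\theta|\,\sin2\varphi$ to obtain
\begin{equation}
\sin2|\theta|\le\frac{\Gamma(\Delta^2+\gamma^2/4)}{4|R|\Delta}\le0.217.
\end{equation}
Since $|\theta|<\pi/4$, this gives $q_a\ge-0.11$ and completes the derivation of Eq.~(\ref{range}).

\section{Appendix D: Reconstruction of the Self-Energy}

We hold $\omega_d$ and the couplings $g_k$ fixed and tune the qubit to three detunings $\Delta_1,\Delta_2,\Delta_3$. The drive may differ between them. The quantities $\tilde\omega_q$ and $Z=\partial\tilde\omega_q/\partial\omega_q$ follow from undriven spectroscopy, so each $K$ is known up to the error $(1-Z)^2/(2Zd)$. Equation~(\ref{linear}) is then a $3\times3$ linear system for
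\begin{equation}
(v_1,v_2,v_3)=\frac1J\left(1,\ \re\Sigma,\ |\Sigma|^2\right),
\end{equation}
whose solution gives $\Sigma=(v_2-i/2)/v_1$. The identity $v_1v_3-v_2^2=1/4$ provides a consistency test.

It remains to show that the system is invertible. For $K=(1/\Delta-1/\alpha)/2$, row $j$ multiplied by $2\alpha\Delta_j$ is $(-\Delta_j^2(\Delta_j+\alpha),\ 2\Delta_j^2,\ \alpha-\Delta_j)$. The determinant of these rows is
\begin{equation}
-2\Delta_1\Delta_2\Delta_3\Big(\sum_j\frac{\alpha}{\Delta_j}-1\Big)\prod_{i<j}(\Delta_i-\Delta_j).
\end{equation}
It is nonzero for any three distinct detunings between $0$ and $3\alpha$. By continuity it remains nonzero when the corrections to $K$ in Eq.~(\ref{K}) are small.

Finally, in the dispersive limit Eq.~(\ref{sj}) shows that the measurable quantity
\begin{equation}
r=\frac{(c_1-c_0)s_2}{(c_2-c_0)s_1}=\frac{1-c_1\Sigma}{1-c_2\Sigma}
\end{equation}
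is independent of the drive. For $\Delta>0$ and $\Delta\ne\alpha$ the coefficients $c_0,c_1,c_2$ are distinct, and
\begin{equation}
\Sigma(\omega_d)=\frac{1-r}{c_1-rc_2}.
\end{equation}
Ramsey measurements of the $0$--$1$ and $0$--$2$ coherences at a single bias therefore determine the complex self-energy.

\begin{thebibliography}{99}
\bibitem{fano} U.~Fano, Phys. Rev. \textbf{124}, 1866 (1961).
\bibitem{review} A.~E.~Miroshnichenko, S.~Flach, and Y.~S.~Kivshar, Rev. Mod. Phys. \textbf{82}, 2257 (2010).
\bibitem{rieger} D.~Rieger \emph{et al.}, Phys. Rev. Applied \textbf{20}, 014059 (2023).
\bibitem{kitzman} J.~M.~Kitzman \emph{et al.}, Phys. Rev. A \textbf{108}, L010601 (2023); arXiv:2302.01271.
\bibitem{iizawa} M.~Iizawa, S.~Kosugi, F.~Koike, and Y.~Azuma, Phys. Scr. \textbf{96}, 055401 (2021).
\bibitem{rath} P.~K.~Rath, J.~M.~Kitzman, M.~Mesbah, C.~Undershute, and J.~Pollanen, arXiv:2608.18771.
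\bibitem{manenti} R.~Manenti \emph{et al.}, Nat. Commun. \textbf{8}, 975 (2017).
\bibitem{arrangoiz} P.~Arrangoiz-Arriola \emph{et al.}, Nature \textbf{571}, 537 (2019).
\bibitem{sletten} L.~R.~Sletten, B.~A.~Moores, J.~J.~Viennot, and K.~W.~Lehnert, Phys. Rev. X \textbf{9}, 021056 (2019).
\bibitem{gambetta} J.~Gambetta \emph{et al.}, Phys. Rev. A \textbf{74}, 042318 (2006).
\bibitem{malekakhlagh} M.~Malekakhlagh, E.~Magesan, and L.~C.~G.~Govia, arXiv:2206.12467.
\bibitem{sank} D.~Sank \emph{et al.}, arXiv:2402.00413.
\bibitem{connolly} T.~Connolly \emph{et al.}, arXiv:2506.05306.
\bibitem{yamaguchi} M.~Yamaguchi, A.~Lyasota, and T.~Yuge, arXiv:2011.06245.
\bibitem{kobayashi} K.~Kobayashi and T.~Yuge, arXiv:2601.10087.
\bibitem{mollow} B.~R.~Mollow, Phys. Rev. A \textbf{12}, 1919 (1975).
\bibitem{lledo} C.~Lled\'o \emph{et al.}, arXiv:2211.05758.
\bibitem{shi} T.~Shi, D.~E.~Chang, and J.~I.~Cirac, Phys. Rev. A \textbf{92}, 053834 (2015).
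\bibitem{trivedi} R.~Trivedi, K.~Fischer, S.~Fan, and J.~Vu\v{c}kovi\'c, arXiv:2009.06860.
\bibitem{koch} J.~Koch \emph{et al.}, Phys. Rev. A \textbf{76}, 042319 (2007).
\bibitem{fw} H.~Friedrich and D.~Wintgen, Phys. Rev. A \textbf{32}, 3231 (1985).
\bibitem{undershute} C.~Undershute, J.~M.~Kitzman, C.~A.~Mikolas, and J.~Pollanen, arXiv:2410.03005.
\end{thebibliography}

\end{document}
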